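\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\capa}{\operatorname{cap}}

\title{Packing Odd Trails and Paths in Multiterminal Networks\\ with Arbitrary Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an undirected graph with a set $T$ of \emph{terminals} and with edge \emph{capacities} $c$. An \emph{odd $T$-trail} joins two different terminals, repeats no edge and has an odd number of edges. Akhmedov and Babenko showed that a maximum fractional packing of such trails can be chosen half-integer when all capacities equal~1 and all non-terminal degrees are even. We solve the problem for all capacities.

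First, we prove min-max formulas for fractional packings of odd $T$-trails and of odd $T$-paths. They extend the two-terminal theorem of Schrijver and Seymour to any number of terminals.

Second, if $c$ is integer and $c(\delta(v))$ is even for every non-terminal $v$, we construct in polynomial time a maximum packing of odd $T$-trails that is half-integer. For arbitrary integer capacities the packing is quarter-integer. Both denominators are best possible.

Third, we show that for integer capacities some maximum packing of odd $T$-paths is dyadic.

The proofs rest on Seymour's description of the cone of circuits and on a sufficient condition for partitioning a bidirected graph into alternating circuits through one vertex.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, a \textbf{network} $(G,T,c)$ consists of a loopless undirected graph $G$, possibly with parallel edges, a set $T\subseteq V(G)$ of \textbf{terminals}, and \textbf{capacities} $c\colon E(G)\to\RR_+$. A \textbf{$T$-walk} is a walk between two different terminals; it may visit terminals on its way. It is a \textbf{$T$-trail} if no edge is repeated, a \textbf{$T$-path} if no vertex is repeated, and \textbf{odd} if its number of edges is odd.

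A \textbf{packing} assigns non-negative weights to finitely many walks so that the \textbf{load} of each edge~$e$, that is, the total weight of its traversals, is at most $c(e)$. The \textbf{value} of a packing is the sum of its weights. By a \textbf{maximum} packing we always mean one of largest value among all fractional packings of the given kind. A packing is \textbf{half-integer}, \textbf{quarter-integer} or \textbf{dyadic} if its weights become integers after multiplication by 2, by 4 or by some power of 2, respectively. A network is \textbf{inner Eulerian} if $c$ is integer and the total capacity at every non-terminal vertex is even.

Removing a cycle from a walk may change its parity, so odd walks, odd trails and odd paths lead to three different packing problems. For odd paths and $|T|=2$, Schrijver and Seymour~\cite{SS} proved that the maximum value of a packing equals the minimum capacity of a \textbf{barrier}, a subgraph that contains the terminals but no odd path between them. Akhmedov and Babenko~\cite{AB} obtained a formula of the same shape for odd $T$-walks with arbitrary $T$.

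The main theorem of~\cite{AB} concerns trails: in an inner Eulerian network with \emph{unit} capacities, some half-integer packing of odd $T$-trails attains the maximum for odd $T$-walks, and it can be found in polynomial time. (There the statement is scaled by 2, so that the packing is integer.) As its authors explain, general capacities cannot be handled by introducing parallel edges, because a trail may then use two copies of one edge. In fact the comparison with walks breaks down. Let $T=\{s,t\}$, take a path $svt$, and join $v$ to a new triangle by an edge of capacity~2, all other capacities being~1. This inner Eulerian network carries an odd $T$-walk of weight~1 and has no odd $T$-trail.

\subsection{Our results}

\textbf{First}, we prove min-max formulas for odd $T$-paths and for odd $T$-trails, for arbitrary terminal sets and real capacities (Theorem~\ref{thm:minmax}). The dual objects are the subgraphs that contain no odd $T$-path, respectively no odd $T$-trail. The case of paths with $|T|=2$ is the theorem of~\cite{SS}, which our proof does not use.

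\textbf{Second}, and this is the main result, every inner Eulerian network has a half-integer maximum packing of odd $T$-trails, and every network with integer capacities has a quarter-integer one (Theorem~\ref{thm:main}). These packings can be found in time polynomial in the binary size of the input. Neither denominator can be lowered, even for three terminals, so this determines the fractionality of the problem. We also give a condition under which trails attain the maximum for walks (Corollary~\ref{cor:walks}). It holds in the setting of~\cite{AB}, whose trail theorem is therefore a special case.

\textbf{Third}, for integer capacities some maximum packing of odd $T$-paths is dyadic (Corollary~\ref{cor:dyadic}). This falls short of what we prove for trails. We do not know whether half-integrality holds for odd $T$-paths in inner Eulerian networks, and we obtain no bound on the denominators that is independent of the graph.

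\subsection{Our techniques}

We join all terminals to a new root and give the edges signs, so that the parity of a trail is controlled by the alternation of signs along it. The use of signs and of bidirected graphs for this problem comes from~\cite{AB}. Seymour's theorem on sums of circuits~\cite{Sey} tells us when a weighted bidirected graph is a fractional sum of alternating circuits. This turns path packing into a linear program of polynomial size, whose dual gives a barrier.

Integrality needs two further steps. We show that if \emph{every} fractional decomposition uses only circuits through the root, then an integer decomposition exists. We then lower the capacities until this hypothesis holds. The lowering follows a preorder on the edges defined by tight cuts: if some circuit missed the root, reversing its signs would allow a maximal class of this preorder to be lowered further. This step plays the role of the removal of redundant edges in~\cite{AB}.

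\subsection{Related work}

Finding the largest number of edge-disjoint odd trails is NP-hard already for two terminals; see the discussion in~\cite{AB}. Ibrahimpur and Swamy~\cite{IS} determined the worst-case ratio between this number and the size of a smallest cover. Abdi and Guenin~\cite{AG} studied packings of odd $\{s,t\}$-joins. That problem is different, since the odd circuit in such a join need not touch the path.

On the side of methods, Bhattacharya, Peled and Srinivasan~\cite{BPS} described the cone of closed alternating trails in a 2-edge-coloured graph by balance equations and Seymour's inequalities. Our Lemma~\ref{lem:cover} is a variant for circuits. Lemma~\ref{lem:split} adapts the classical Eulerian splitting-off argument~\cite{Lov,Fra} to signs. For packings of $T$-trails in Eulerian bidirected graphs see Babenko and Karzanov~\cite{BK}. Cutting and gluing along a tight cut, as in Theorem~\ref{thm:integer}, goes back to~\cite{Sey}.

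\section{Barriers, cuts and other notation}

For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$; such edge sets are \textbf{cuts}. The symmetric difference of two cuts is a cut. We write $E(w,X)$ for the set of edges between a vertex $w$ and $X$, and $\chi_F$ for the incidence vector of $F$. Also $f(F):=\sum_{e\in F}f(e)$. A \textbf{circuit} is a connected 2-regular subgraph; loops and pairs of parallel edges count as circuits.

\begin{definition}[\cite{SS,AB}]
A subgraph $B$ of $G$ with $T\subseteq V(B)$ is an \textbf{odd $T$-path barrier} if it contains no odd $T$-path. \textbf{Odd $T$-trail barriers} and \textbf{odd $T$-walk barriers} are defined likewise. Let $I(B):=\delta(V(B))$, and let $U(B)$ consist of the edges outside $E(B)$ with both ends in $V(B)$. The \textbf{capacity} of $B$ is
\[
\capa(B):=\tfrac12c(I(B))+c(U(B))=\tfrac12\sum_{v\in V(B)}c(\delta(v)-E(B)).
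\]
\end{definition}

A $T$-walk that is not contained in $B$ uses an edge of $U(B)$ or crosses $I(B)$ at least twice. Hence the capacity of a barrier bounds the value of every packing of the corresponding kind.

\begin{definition}
The \textbf{rooted graph} $G^r$ is obtained from $G$ by adding a vertex $r$ and, for each $t\in T$, one edge $tr$ of capacity $c(tr):=c(\delta_G(t))$.
\end{definition}

Odd $T$-paths correspond to odd circuits of $G^r$ through $r$. Odd $T$-trails correspond to odd closed trails of $G^r$ that visit $r$ exactly once. The capacities of the new edges do not restrict packings.

\begin{definition}
Non-negative edge weights $p$ satisfy the \textbf{cut condition} if $p(e)\le p(K-e)$ for every cut $K$ and every $e\in K$.
\end{definition}

We use four known results.

\begin{theorem}[Seymour~\cite{Sey}]
\label{thm:seymour}
Edge weights that satisfy the cut condition are a non-negative linear combination of incidence vectors of circuits.
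\end{theorem}

\begin{theorem}[Kotzig~\cite{Kot}]
\label{thm:kotzig}
If a non-empty graph has exactly one perfect matching, then some edge of this matching is a bridge.
\end{theorem}

\begin{theorem}[see {\cite[Ch.~36]{Sch}}]
\label{thm:lp}
Let $M$ be an integer matrix in which the absolute values in each column sum to at most~2, and let $b,l,u$ be integer vectors. All vertices of the polytope $\{x\mid Mx=b,\ l\le x\le u\}$ are half-integer. In polynomial time one can find an integer point of this polytope or decide that there is none.
\end{theorem}

\begin{lemma}[see \cite{Fra}]
\label{lem:skew}
Let some pairs of elements of a finite set carry non-negative requirements. Let $R(X)$ be the largest requirement of a pair with exactly one element in $X$, or $0$ if there is no such pair. For all $X,Y$,
\[
R(X)+R(Y)\le\max\{R(X\cap Y)+R(X\cup Y),\ R(X-Y)+R(Y-X)\}.
\]
\end{lemma}

\section{Alternating circuits in bidirected graphs}
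\label{sec:covers}

In this section we decompose bidirected graphs into alternating circuits, first fractionally and then integrally. All the results announced in Section~\ref{sec:intro} rely on these decompositions.

\begin{definition}
A \textbf{bidirected graph} $H$ is a graph with a \textbf{root} $r$ in which every edge end at a vertex other than $r$ has a sign, $+$ or $-$. The vertices other than $r$ are \textbf{inner}. A circuit \textbf{alternates} at an inner vertex if its two ends there have opposite signs. It is \textbf{alternating} if it alternates at all its inner vertices. An alternating circuit through $r$ is a \textbf{route}.

A \textbf{cover} of edge weights $p\ge0$ is a representation of $p$ as a combination, with positive coefficients, of incidence vectors of alternating circuits. If no weights are specified, then $p=\one$.
\end{definition}

\subsection{Fractional covers}

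An inner vertex $w$ is \textbf{balanced} if its positive ends and its negative ends have the same total weight, denoted by $h_w$. To \textbf{separate} $w$ is to replace it by two vertices $w^+$ and $w^-$, which receive the positive and the negative ends, respectively.

\begin{definition}
A balanced vertex $w$ is \textbf{linked} if, after separating $w$, there is an ordinary undirected flow of value $h_w$ from $w^+$ to $w^-$ under capacities $p$. The pair $(H,p)$ is \textbf{admissible} if all inner vertices are linked and carry no loops.
\end{definition}

We need two other forms of this condition. For $A\subseteq V(H)-r-w$, call the edges of $\delta(A)-\delta(w)$ the \textbf{boundary edges} of $(w,A)$, and let $d_w(A)$ be their weight. Let $\sigma(w,A)$ be the weight of the edges of $E(w,A)$ that are positive at $w$ minus the weight of those that are negative at $w$. If $w$ is balanced and has no loops, the cut defined by $A+w^\pm$ has weight $h_w\mp\sigma(w,A)+d_w(A)$. So $w$ is linked if and only if
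\begin{equation}
\label{eq:linked}
|\sigma(w,A)|\le d_w(A)\qquad\text{for all }A\subseteq V(H)-r-w.
\end{equation}

For a set $W$ of balanced vertices, let $S_W(H)$ be obtained by separating each $w\in W$ and adding a \textbf{link} $w^+w^-$ of weight $h_w$. If a cut contains the link of $v$, then moving $v^+$ to the other side does not increase its weight. Consequently,
\begin{equation}
\label{eq:link}
\text{$w\in W$ is linked}\iff\text{every cut of $S_W(H)$ containing its link has weight at least $2h_w$.}
\end{equation}

\begin{lemma}
\label{lem:cover}
Let $H$ have no loops at inner vertices. Then $p$ has a cover if and only if $(H,p)$ is admissible.
\end{lemma}
\begin{proof}
The incidence vector of an alternating circuit is balanced at every inner vertex. It also satisfies~\eqref{eq:linked}: two edges in $E(w,A)$ cancel, and a single such edge forces a boundary edge. This proves necessity.

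For sufficiency, let $W$ consist of all inner vertices. We check the cut condition in $S_W(H)$. For links it is~\eqref{eq:link}. Let $e$ be any other edge of a cut $K$. One of its ends is not the root, say $w^+$. If $K$ contains the link of $w$, then $p(e)\le h_w\le p(K-e)$. Otherwise move $w^+$ to the other side. The new cut contains the link and has weight at most $p(K)+2h_w-2p(e)$, so $p(K)\ge2p(e)$ by~\eqref{eq:link}.

Now apply Theorem~\ref{thm:seymour}. A link carries half of the weight at each of its ends, so every circuit of the combination that visits $w^+$ or $w^-$ uses the link. Contracting the links gives a cover.
\end{proof}

\subsection{Splitting off}

To \textbf{split off} a balanced vertex $v$ without loops, in a graph with unit weights, we pair its positive edges with its negative edges, replace each pair $uv,vz$ by a new edge $uz$, and delete $v$. The signs at $u$ and $z$ are inherited.

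\begin{lemma}
\label{lem:split}
Let $H$ have unit weights and let all its inner vertices be balanced. Let $v$ be an inner vertex without loops, and let $W$ be a set of linked vertices not containing $v$. Then $v$ can be split off so that all vertices of $W$ remain linked. Any loop created at a vertex of $W$ has ends of opposite signs.
\end{lemma}
\begin{proof}
Work in $S_W(H)$, regarding a link as $h_w$ parallel edges. All degrees are even, so $d(X):=|\delta(X)|$ is always even. Give each pair $w^+,w^-$ the requirement $2h_w$, and define $R$ as in Lemma~\ref{lem:skew}. By~\eqref{eq:link} we have to preserve $d(X)\ge R(X)$ for all $X$ not containing $v$. It suffices to find one pair of edges whose replacement does so, and to repeat.

Fix an edge $uv$ that is positive at $v$. Call $X$ \textbf{critical} if $u\in X$, $v\notin X$ and $d(X)=R(X)$. Replacing $uv,vz$ by $uz$ decreases $d(X)$ by 2 if $u,z\in X$, and leaves it unchanged otherwise. Thus we need an edge $vz$, negative at $v$, such that $z$ lies in no critical set. We may assume that critical sets exist.

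For critical $X,Y$, the edge $uv$ joins $X\cap Y$ to the complement of $X\cup Y$. Hence
\[
R(X-Y)+R(Y-X)\le d(X-Y)+d(Y-X)\le d(X)+d(Y)-2<R(X)+R(Y).
\]
Lemma~\ref{lem:skew} and the submodularity of $d$ now show that $X\cup Y$ is critical. So there is a unique maximal critical set $X$. Since $d(X+v)\ge R(X)=d(X)$, at most half of the edges at $v$ lead to $X$. One of them is positive, so some negative edge leads elsewhere.

Finally, a loop at $w^+$ or $w^-$ would leave fewer than $2h_w$ edges in the cut around that vertex.
\end{proof}

\subsection{Integer covers}

\begin{theorem}
\label{thm:integer}
Let $H$ be admissible with unit weights, and suppose that every cover of $H$ consists of routes only. Then $E(H)$ can be partitioned into routes, and such a partition can be found in polynomial time.
\end{theorem}
\begin{proof}
Use induction on the number $n$ of inner vertices. If $n=0$, every edge is a loop at $r$ and hence a route. Call $(w,A)$ \textbf{tight} if equality holds in~\eqref{eq:linked} and $\varnothing\ne A\ne V(H)-r-w$.

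\medskip\noindent\textbf{Case 1}: there is a tight pair $(w,A)$. Reversing all signs at $w$ if necessary, assume $\sigma(w,A)=d_w(A)=:D$.

Take a cover. Each of its routes satisfies $\sigma(w,A)\le d_w(A)$, and hence satisfies it with equality. A route that meets $A$ has a boundary edge, for otherwise it would lie in $A+w$ and miss $r$. So it has exactly one boundary edge and exactly one edge of $E(w,A)$, and the latter is positive at $w$. In particular, $E(w,A)$ consists of $D$ edges, all positive at $w$.

Define two graphs, each with fewer inner vertices than $H$.
\begin{itemize}
\item $H_1$ has vertex set $A+w+r$. It contains the edges of $H$ that meet $A$, with the outer ends of the boundary edges moved to $r$. It also contains $D$ new edges $wr$, negative at $w$.
\item $H_2$ is obtained from $H$ by moving the ends in $A$ of the boundary edges to $w$, making them positive there, and deleting $A$.
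\end{itemize}
Cutting the routes of our cover gives covers of $H_1$ and $H_2$; in $H_1$ we distribute the weight evenly over the new edges. So both graphs are admissible.

Conversely, take any covers of $H_1$ and $H_2$. In $H_1$, every circuit through $w$ uses a new edge and exactly one boundary edge. These circuits have total weight $D$, so they exhaust the boundary edges, and all other circuits lie inside $A$. In $H_2$, a circuit uses at most one boundary edge, since all these edges are positive at $w$. For each boundary edge $e$, combine every circuit through $e$ in $H_1$ with every circuit through $e$ in $H_2$, multiplying their weights. Here combining means that the path from $w$ to $e$ through $A$ is inserted into the second circuit. Keep all other circuits unchanged. The result is a cover of $H$, and it is integer if both covers are.

A circuit missing $r$ in either cover would give a circuit missing $r$ in this cover of $H$. Hence $H_1$ and $H_2$ satisfy the hypothesis of the theorem. Partition them by induction and combine the partitions.

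\medskip\noindent\textbf{Case 2}: there is no tight pair. We first show that every alternating circuit is a route. If an alternating circuit $Z$ misses $r$, then $\one-\varepsilon\chi_Z$ is admissible for small $\varepsilon>0$. Indeed, $Z$ contributes zero to both sides of~\eqref{eq:linked} for $A=\varnothing$ and $A=V(H)-r-w$, and the remaining inequalities are strict. By Lemma~\ref{lem:cover}, $Z$ then occurs in a cover of $H$, a contradiction.

Call a circuit a \textbf{blossom with base $v$} if it misses $r$, contains $v$, and alternates at all its vertices except $v$. We claim that some inner vertex is not a base. Otherwise choose, for each inner $v$, a blossom $C_v$ with base $v$ and a vertex $\varphi(v)\ne v$ on it. Let $v_1,\dots,v_k$ be a cycle of the map $\varphi$, and let $F$ be the union of $C_{v_1},\dots,C_{v_k}$. Every vertex of $F$ lies on one of these circuits that alternates at it. Separate all vertices of $F$ and add the links. Then no link is a bridge. The links form a perfect matching, and it is the only one because $F$ has no alternating circuit. This contradicts Theorem~\ref{thm:kotzig}.

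Split off a vertex $v$ that is not a base, using Lemma~\ref{lem:split} with $W$ the set of all other inner vertices. Let $H'$ be the result. An alternating circuit of $H'$ contains at most one new edge. Otherwise some segment between consecutive new edges would miss $r$, and together with $v$ it would form an alternating circuit missing $r$ or a blossom with base $v$. Therefore every alternating circuit of $H'$ comes from an alternating circuit of $H$, and is a route. In particular, no loop has been created at an inner vertex. So $H'$ is admissible, and a partition of $H'$, which exists by induction, gives one of $H$.

\medskip
As for the running time, a tight pair is found by minimum cut computations, trying each $w$, each sign, and each choice of one vertex inside $A$ and one inner vertex outside $A+w$. Testing whether $v$ is a base is a search for an alternating path with respect to the matching of links. A valid splitting is found by trying pairs and computing maximum flows. In Case~1 the numbers of inner vertices satisfy $n_1,n_2\ge2$ and $n_1+n_2=n+1$. So there are $O(n)$ recursive calls, and none has more edges than $H$.
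\end{proof}

\section{Odd $T$-path and $T$-trail barriers}
\label{sec:barriers}

In this section we prove the first and the third results announced in Section~\ref{sec:intro}.

\begin{theorem}[Min-max formulas]
\label{thm:minmax}
In every network, the maximum value of a packing of odd $T$-paths equals the minimum capacity of an odd $T$-path barrier. The same holds for odd $T$-trails and odd $T$-trail barriers.
\end{theorem}
\begin{proof}
We begin with paths. Consider the following linear program on $G^r$. Its variables are a number $g(e)$ for each edge and, for each $w\in V(G)$, a flow $f_w$ on the edges of $G^r-w$, signed with respect to a fixed orientation:
\begin{equation}
\label{eq:lp}
\begin{aligned}
\text{maximize}\quad&g(\delta(r))\\
\text{subject to}\quad&|g|\le c,\qquad |f_w|\le c&&(w\in V(G)),\\
&\text{net outflow of $f_w$ at $v$}=g(E(w,v))&&(w\in V(G),\ v\in V(G^r)-w).
\end{aligned}
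\end{equation}
Let $\mu$ be its optimum. We construct a packing of value at least $\mu/2$ and a barrier of capacity at most $\mu/2$.

\medskip\noindent\textbf{The packing.} Take an optimal solution. Summing the equations over all $v$, and over $v\in A$, gives
\[
g(\delta(w))=0,\qquad |g(E(w,A))|\le c(\delta(A)-\delta(w))\qquad(w\in V(G),\ A\subseteq V(G)-w).
\]
Form a bidirected graph $H$ by replacing each edge $e$ of $G^r$ with a positive copy of weight $(c(e)+g(e))/2$ and a negative copy of weight $(c(e)-g(e))/2$. A copy has its own sign at each inner end. By~\eqref{eq:linked} these weights are admissible, so they have a cover.

A circuit of the cover contributes twice its weight to $g(\delta(r))=\mu$ if it has two positive copies at $r$, and at most zero otherwise. So the circuits of the first kind have total weight at least $\mu/2$. Signs alternate along each of them from $+$ to $+$, so each is an odd circuit through $r$. Deleting $r$ gives the packing.

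\medskip\noindent\textbf{The barrier.} Assign multipliers $\pi_w(v)$ to the equations of~\eqref{eq:lp}, and put $\pi_r(v):=1$ for all $v\ne r$. For an edge $uv$ of $G^r$ define
\[
\ell(uv):=|\pi_u(v)+\pi_v(u)|+\sum_{w\ne u,v}|\pi_w(u)-\pi_w(v)|.
\]
Every solution of the equations satisfies
\begin{equation}
\label{eq:dual}
g(\delta(r))=\sum_{uv}g(uv)\bigl(\pi_u(v)+\pi_v(u)\bigr)-\sum_{w\in V(G)}\ \sum_{uv\notin\delta(w)}f_w(uv)\bigl(\pi_w(u)-\pi_w(v)\bigr),
\end{equation}
where $uv$ is oriented from $u$ to $v$. By linear programming duality, $\mu=\min_\pi\sum_ec(e)\ell(e)$.

The minimum is attained by an integer $\pi$. To see this, choose $\theta\in(0,1)$ uniformly at random, and replace each multiplier $x$ by its sign if $|x|>\theta$ and by $0$ otherwise. This map is odd and non-decreasing, it fixes~1, and its expectation is the point of $[-1,1]$ nearest to $x$. Hence no term of $\ell$ grows in expectation.

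Fix an optimal integer $\pi$, and put $q(v):=\sum_{w\ne v}\pi_w(v)$, with $w$ ranging over $V(G^r)$. Then
\begin{equation}
\label{eq:parity}
\ell(uv)\equiv q(u)+q(v)\pmod 2.
\end{equation}
Moreover, every odd circuit $C$ through $r$ has $\ell(C)\ge2$. Indeed, let $g$ take the values $1,-1,\dots,1$ along $C$, starting at $r$. For $w\in V(C)-r$, let $f_w$ send one unit along the path $C-w$ in the appropriate direction. Set all other variables to zero. The equations hold, and~\eqref{eq:dual} gives $2\le\ell(C)$.

For $uv\in E(G)$ put $\ell'(uv):=\ell(uv)+\ell(ur)+\ell(vr)$, where $\ell(vr):=0$ for $v\notin T$. By the choice of $c(tr)$ we have $\sum_{e\in E(G)}c(e)\ell'(e)=\mu$. Every odd $T$-path has $\ell'$-length at least~2. Also,~\eqref{eq:parity} holds for $\ell'$ once $q(t)$ is replaced by $q(r)$ for all $t\in T$.

Consider the spanning subgraph of $G$ formed by the edges with $\ell'=0$, and let $B$ be the union of its components that meet $T$. Then $B$ is an odd $T$-path barrier, and all edges of $I(B)\cup U(B)$ have $\ell'\ge1$. The modified $q$ has constant parity on $V(B)$, so the edges of $U(B)$ have $\ell'\ge2$. Thus $2\capa(B)\le\mu$.

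\medskip\noindent\textbf{Trails.} Construct a graph $G^*$ as follows. Replace each vertex $v$ by a gadget with vertices $v^*$ and $v_e$, $e\in\delta(v)$, in which every two of these vertices are joined by a new path of length~2. An edge $e=uv$ now joins $u_e$ and $v_e$. Give the gadget edges a capacity larger than $2c(E(G))$, and let $T^*:=\{t^*\mid t\in T\}$.

Odd $T$-trails lift to odd $T^*$-paths, and odd $T^*$-paths project to odd $T$-trails. So the two packing problems have the same maximum, which is at most $c(E(G))$. A minimum odd $T^*$-path barrier $B^*$ therefore has no gadget edge in $I(B^*)\cup U(B^*)$. Hence it contains each gadget entirely or avoids it. Contracting the gadgets turns $B^*$ into an odd $T$-trail barrier of the same capacity.
\end{proof}

\begin{corollary}[see Appendix~\ref{app:walks}]
\label{cor:walks}
Suppose that $c(e)\le c(\delta(X)-e)$ for all $X\subseteq V(G)-T$ and $e\in\delta(X)$. Then maximum packings of odd $T$-trails and of odd $T$-walks have the same value.
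\end{corollary}

The hypothesis holds for inner Eulerian networks with unit capacities, where each of these cuts has an even number of edges.

\begin{corollary}
\label{cor:dyadic}
If $c$ is integer, then some maximum packing of odd $T$-paths is dyadic.
\end{corollary}
\begin{proof}
Let $\nu$ be the maximum value; it is half-integer by Theorem~\ref{thm:minmax}. Lower the capacities of the edges of $G$ one by one, each as far as possible without changing $\nu$. Each decrease equals $c(e)$, or $\capa(B)-\nu$ or $2(\capa(B)-\nu)$ for some barrier $B$, so the capacities stay dyadic. In the end, every maximum packing saturates every edge of $G$.

By Theorem~\ref{thm:lp}, program~\eqref{eq:lp} for the new network has a dyadic optimal solution. Take the corresponding weighted graph $H$ from the last proof. Every cover of it yields a maximum packing formed by routes. This packing saturates all edges of $G$, so no circuit of the cover misses $r$. Multiply the weights by a power of~2 that makes them integers, replace them by parallel edges, and apply Theorem~\ref{thm:integer}. This gives a dyadic cover, and hence a dyadic maximum packing.
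\end{proof}

\begin{remark}
Seymour~\cite{Sey} conjectured that even integer weights satisfying the cut condition are an integer sum of circuits. The case of constant weight~2 is the recently proved cycle double cover conjecture~\cite{Oum}, but we know of no proof in general. For integer $c$, program~\eqref{eq:lp} has a half-integer optimal solution, and eight times the weights of $H$ are then even. So the conjecture would bound the denominators in Corollary~\ref{cor:dyadic} by~8.
\end{remark}

\section{Odd $T$-trail packing algorithm}
\label{sec:trails}

We now turn to the second result announced in Section~\ref{sec:intro}.

\begin{theorem}[Odd $T$-trail packing]
\label{thm:main}
Every inner Eulerian network has a half-integer maximum packing of odd $T$-trails. Every network with integer capacities has a quarter-integer one. Both can be found in polynomial time, and neither denominator can be lowered.
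\end{theorem}

The second statement follows from the first by doubling the capacities, and sharpness is shown in Appendix~\ref{app:sharp}. So let $(G,T,c)$ be inner Eulerian, and let $\nu$ be the maximum value of a packing of odd $T$-trails. We work in $G^r$, and we delete an edge whenever its capacity is zero.

The plan is as follows. In Section~\ref{sec:signing} we enforce the cut condition and choose signs. In Section~\ref{sec:reduction} we lower the capacities further. In Section~\ref{sec:transition} we build a bidirected graph and show that, after this lowering, it satisfies the hypothesis of Theorem~\ref{thm:integer}.

\subsection{Initial signing}
\label{sec:signing}

\begin{definition}
A \textbf{signing} for integer capacities $c$ on $G^r$ is an integer function $g$ on the edges such that $|g|\le c$ and $g(\delta(v))=0$ for all $v\ne r$. Its \textbf{value} is $g(\delta(r))$. An edge $e$ is \textbf{full} if $|g(e)|=c(e)$.
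\end{definition}

In the language of~\cite{AB}, the edge $e$ has $2c(e)$ valencies, of which $c(e)+g(e)$ are positive and $c(e)-g(e)$ are negative. Summing the equations over the side of a cut that avoids $r$ shows that
\begin{equation}
\label{eq:even}
g(K)\text{ is even for every signing $g$ and every cut $K$.}
\end{equation}

\begin{lemma}
\label{lem:initial}
There are integer capacities $c'\le c$ on $G^r$ that satisfy the cut condition and have a signing of value at least $2\nu$.
\end{lemma}
\begin{proof}
Close the trails of a maximum packing through $r$, and let $x\le c$ be the resulting load. A closed trail has an even number of edges in each cut, so $x$ satisfies the cut condition.

Start with $c':=c$. The total capacity at every vertex of $G^r$ is even, and hence so is the capacity of every cut. As long as $c'(e)>c'(K-e)$ for some cut $K$ and $e\in K$, subtract 2 from $c'(e)$. This preserves all parities. It also preserves $x\le c'$, because
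\[
c'(e)-2\ge c'(K-e)\ge x(K-e)\ge x(e).
\]
In the end $c'$ satisfies the cut condition.

Label the edges of each closed trail $1,-1,\dots,1$, starting at $r$, and add these vectors with the weights of the packing. We obtain a real $g$ with $|g|\le x\le c'$, with $g(\delta(v))=0$ for $v\ne r$, and with $g(\delta(r))=2\nu$. Substituting $g=c'-2y$ turns the constraints on a signing into $0\le y\le c'$ and $y(\delta(v))=c'(\delta(v))/2$ for $v\ne r$. By Theorem~\ref{thm:lp}, some half-integer $y$ minimizes $y(\delta(r))$ under these constraints. The corresponding $g$ is the required signing.
\end{proof}

From now on we write $c$ for $c'$, and we fix the value $k\ge2\nu$ of this signing.

\subsection{Domination and reduction}
\label{sec:reduction}

\begin{definition}
Let $c$ satisfy the cut condition. An edge $f$ \textbf{dominates} an edge $e$, written $e\preceq f$, if $e=f$ or some cut $K$ containing both has $c(f)=c(K-f)$.
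\end{definition}

\begin{lemma}
\label{lem:preorder}
Domination is transitive. Two different edges that dominate each other have equal capacities and form a cut.
\end{lemma}
\begin{proof}
Let $e\ne f$, and let $K$ witness $e\preceq f$. Then $c(e)\le c(f)$, with equality only if $K=\{e,f\}$. This gives the second statement.

Now let $K'$ witness $f\preceq f'$, where $e,f,f'$ are distinct. Since $c(e)+c(f')>c(f)$, we have $f'\notin K$. So $f'$ belongs to the cut $K\triangle K'$, and
\[
2c(f')\le c(K\triangle K')=2c(f)+2c(f')-2c(K\cap K').
\]
As $f\in K\cap K'$, it follows that $K\cap K'=\{f\}$ and that equality holds. Thus $K\triangle K'$ witnesses $e\preceq f'$.
\end{proof}

A \textbf{top class} is a maximal equivalence class of this preorder.

\begin{lemma}
\label{lem:lower}
If $c$ is integer and satisfies the cut condition, and $C$ is a top class, then $c-\chi_C$ satisfies the cut condition.
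\end{lemma}
\begin{proof}
Consider the inequality for a cut $K$ and $f\in K$. If $K-f$ contains two edges of $C$, then removing them from $K$ leaves a cut by Lemma~\ref{lem:preorder}, and the inequality for that cut is stronger. So assume that $K-f$ contains at most one edge of $C$. The inequality can fail only if there is such an edge $e$, if $f\notin C$, and if $c(f)=c(K-f)$. But then $e\preceq f$, contrary to the maximality of $C$.
\end{proof}

\begin{definition}
Integer capacities $c$ are \textbf{reduced} if they satisfy the cut condition, they have a signing of value $k$, and for \emph{every} such signing each top class contains a full edge.
\end{definition}

If a signing of value $k$ has no full edge in a top class $C$, then it is also a signing for $c-\chi_C$. In this case replace $c$ by $c-\chi_C$ and recompute the preorder. By Lemma~\ref{lem:lower}, after finitely many steps the capacities are reduced.

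\subsection{Transition graph}
\label{sec:transition}

Let $c$ be reduced and let $g$ be a signing of value $k$. Replace each edge $e=uv$ of $G^r$ by two vertices $e^+$ and $e^-$, and join $e^\pm$ to each of $u$ and $v$ by $c(e)\pm g(e)$ parallel edges. Omit $e^\pm$ if this number is zero. At the vertices of $G$, the edges coming from $e^\pm$ have sign $\pm$. At $e^\pm$ itself, the edges towards $u$ are positive and the edges towards $v$ are negative.

All inner vertices are balanced. By the cut condition, $G^r-e$ carries a flow of value $2c(e)$ from $u$ to $v$ under capacities $2c$. Since $c(e)\pm g(e)\le2c(e)$, every vertex $e^\pm$ is linked. Use Lemma~\ref{lem:split} to split off the vertices of $G$ one after another, keeping all $e^\pm$ linked. Each new edge joins some $e^+$ to some $f^-$, so no loops appear. We call the resulting admissible graph $H$ the \textbf{transition graph}.

An alternating circuit of $H$ enters a vertex $e^\pm$ through one end of $e$ and leaves it through the other. So it \textbf{projects} to a closed walk of $G^r$. Each traversal of an edge $e$ has the label $+$ or $-$ of the vertex $e^\pm$ used, and these labels alternate everywhere except possibly at $r$. In any cover of $H$, the traversals of $e$ with label $\pm$ have total weight $c(e)\pm g(e)$.

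\begin{lemma}
\label{lem:key}
Every circuit in every cover of $H$ is a route and projects to a closed trail.
\end{lemma}
\begin{proof}
Fix a cover. For a circuit $Z$ in it, let $n_Z(e)$ be the number of traversals of $e$ by its projection. If $f$ is full, only one of $f^+,f^-$ exists, so $n_Z(f)\le1$. Let $K$ be a cut containing this $f$ with $c(f)=c(K-f)$. Since $n_Z(K)$ is even, $n_Z(f)\le n_Z(K-f)$. Summed over the cover, both sides equal $2c(f)$, so equality holds for each $Z$. Therefore
\[
n_Z(e)\le n_Z(f)\le1\qquad\text{whenever $f$ is full and $e\preceq f$.}
\]
Every edge is dominated by a full edge of a top class, because $c$ is reduced. Hence $Z$ projects to a closed trail, and this trail contains a full edge $f$ of some top class $C$.

Suppose that $Z$ misses $r$. Let $z(e)=\pm1$ be the label of $e$ on the trail, and let $z(e)=0$ for the other edges. The labels alternate, so $z(\delta(v))=0$ for all $v$, including $r$. The label $\pm$ can occur on $e$ only if $c(e)\pm g(e)\ge1$. Thus $g':=g-z$ is a signing of value $k$, and $|g'(f)|=c(f)-1$. Any other $e\in C$ forms a cut with $f$ and has the same capacity, so by~\eqref{eq:even},
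\[
g'(e)\equiv g'(f)\equiv c(e)-1\pmod 2.
\]
No edge of $C$ is full for $g'$, although $c$ is reduced. This contradiction shows that $Z$ is a route.
\end{proof}

\subsection{Concluding the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:key} and Theorem~\ref{thm:integer}, the transition graph can be partitioned into routes. They project to closed trails that visit $r$ once and together use each edge $e$ exactly $2c(e)$ times. Their labels at $r$ sum to $2g(\delta(r))=2k$, so at least $k$ of them have two positive labels there. These closed trails are odd. Delete $r$ from them and give each the weight $\frac12$. The result is a half-integer packing of odd $T$-trails of value at least $k/2\ge\nu$. It respects the original capacities, since we have only lowered them.

The construction takes time polynomial in the size of $G$ and the total capacity. Violated cut inequalities are found by minimum cut computations. So is the preorder: for $e\ne f$, we have $e\preceq f$ exactly when the smallest capacity of a cut containing both is $2c(f)$. Theorem~\ref{thm:lp} lets us test whether $c-\chi_C$ has a signing of value $k$. Each lowering decreases the total capacity, and the remaining steps were treated in Theorem~\ref{thm:integer}.

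It remains to make the original capacities polynomially bounded. Let $m:=|E(G)|$. The separation problem for the dual of the packing problem is a shortest odd path problem with non-negative lengths in the graph $G^*$ of Section~\ref{sec:barriers}, and it is polynomially solvable~\cite[Sec.~29.11e]{Sch}. The ellipsoid method~\cite{GLS} therefore gives, in polynomial time, a maximum packing with at most $m$ trails. Set aside the integer part of each weight, and subtract the corresponding loads from $c$. The residual network is inner Eulerian. The fractional parts form a maximum packing in it, of value less than $m$, and so with all loads less than $m$. Replace every residual capacity above $m+1$ by $m$ or $m+1$, preserving its parity. This does not change the maximum. Run the construction on this network, and add back the trails that were set aside.
\end{proof}

\appendix

\section{Proof of Corollary~\ref{cor:walks}}
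\label{app:walks}

Choose a minimum odd $T$-trail barrier $B$ with as few vertices as possible. By Theorem~\ref{thm:minmax}, it suffices to show that $B$ contains no odd $T$-walk.

Every non-empty $X\subseteq V(B)-T$ is left by at least two edges of $B$. If it were left by none, deleting $X$ would not increase $\capa(B)$. If it were left by a single edge $e$, deleting $X$ would increase $2\capa(B)$ by at most $c(e)-c(\delta_G(X)-e)\le0$. Both possibilities contradict the choice of $B$.

Suppose that a component $B_0$ of $B$ contains an odd $T$-walk. Then it contains two terminals. It also contains an odd circuit $C$, since otherwise the walk could be shortened to an odd $T$-path. Every $X$ with $V(C)\subseteq X\subseteq V(B_0)$ satisfies $|\delta_B(X)|+|X\cap T|\ge2$. For $X\cap T=\varnothing$ this was just shown, and for $|X\cap T|=1$ it follows from connectivity. By Menger's theorem, $B_0$ has two edge-disjoint paths, possibly of length zero, from different terminals to $C$. Stop them at their first vertices on $C$. If these vertices differ, one of the two arcs of $C$ between them completes an odd $T$-trail. If they coincide, the two paths form an odd $T$-trail either with all of $C$ or without it. This is impossible in $B$. \qed

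\section{Sharpness of Theorem~\ref{thm:main}}
\label{app:sharp}

Let $T=\{s,t,u\}$, and let the other vertices be $a,b,b',x$. The edge $sa$ has capacity~2, and the edges
\[
ux,\quad xa,\quad tb,\quad tb',\quad ab,\quad ab',\quad bb'
\]
have capacity~1. The edges at the terminals have total capacity~5, so no packing has value above~$\frac52$. This value is attained as follows:
\[
\begin{array}{c|ccccc}
\text{trail}&saxu&tbas&tb'as&tbb'axu&tb'baxu\\\hline
\text{weight}&1/2&3/4&3/4&1/4&1/4
\end{array}
\]

We claim that this is the only maximum packing. In a packing of value $\frac52$, the first and last edges of the trails saturate all edges at the terminals. So no trail has a terminal as an intermediate vertex. The total weights of the $s$--$t$, $t$--$u$ and $s$--$u$ trails are then $\frac32$, $\frac12$ and $\frac12$. The trails from $t$ have total weight~2 and must cross the cut $\{ab,ab'\}$ of capacity~2. So each of them crosses it once, and no other trail crosses it. By parity, only the five listed trails can occur. The edges $tb$ and $ab$ are both saturated, so the last two trails have equal weights, namely $\frac14$. This determines the other weights.

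Thus denominator~4 is needed for integer capacities. Doubling the capacities gives an inner Eulerian network in which denominator~2 is needed. \qed

\end{document}
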